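\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ci}[3]{#1 \perp\!\!\!\perp #2 \,|\, #3}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Convex Rank Tests and Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morton, Pachter, Shiu, Sturmfels and Wienand identified semigraphoids with the fans that coarsen the $S_n$-fan. We extend their dictionary to cones of all dimensions, and we determine how far ``fan'' can be strengthened to ``polytope''. Every semigraphoid on $n$ elements has the combinatorial type of a polytope if and only if $n\le 4$. The case $n=5$ answers a question of Hemmecke, Morton, Shiu, Sturmfels and Wienand. Each $n\ge5$ brings a new minimal obstruction. The logarithm of the number of polytopal semigraphoids is $n^{1+o(1)}2^n$, compared with $n^{o(1)}2^n$ for submodular semigraphoids and $n^{2+o(1)}2^n$ for all semigraphoids.
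\end{abstract}

\section{Introduction}

A rank test sees a data vector in $\R^n$ only through the order of its coordinates, so it amounts to a partition of the symmetric group $S_n$. The test is \emph{convex} if its classes form a polyhedral fan. The main theorem of Morton, Pachter, Shiu, Sturmfels and Wienand \cite{MPSSW} matches these fans with semigraphoids, the basic combinatorial models of conditional independence. Reading \cite{Reading} generalized that theorem to coarsenings of polyhedral complexes and of oriented matroids. We keep the $S_n$-fan, and ask how much more can be said about the fan of a semigraphoid.

This fan need not be the normal fan of a polytope \cite{MPSSW,PRW}; when it is, the test is \emph{submodular}. It may still have the face poset of a polytope, and then we call the test \emph{polytopal}. Hemmecke, Morton, Shiu, Sturmfels and Wienand \cite[\S\S2--3]{HMSSW} observed that all convex rank tests are polytopal for $n=4$. They also found a polytope for their non-submodular example with $n=5$, and they left open whether every semigraphoid with $n=5$ has one.

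For large $n$, a negative answer follows from work on Bier spheres. These come from fans that coarsen the $S_n$-fan \cite{JZ}, and a counting argument shows that most of them are not polytopal \cite{BPSZ}. Ferents and Limonchenko \cite{FL} recently gave an explicit non-polytopal Bier sphere, of dimension $24325$. The question in \cite{HMSSW} concerns spheres of dimension three.

The paper has four further sections. In Section 2 we refine the bijection of \cite{MPSSW} by expressing the span and the star of every cone in terms of minors of the semigraphoid. Section 3 contains our main result (Theorem \ref{main}): all convex rank tests are polytopal precisely when $n\le4$, and for every $n\ge5$ there is an explicit non-polytopal semigraphoid whose proper minors are all polytopal. Hence the theorem of \cite{MPSSW} has no analogue for polytopes with finitely many excluded minors.

Section 4 constructs polytopal tests by moving the rays of a submodular test. In Section 5 we combine this construction with the results of Sections 2 and 3 to find the logarithm of the number of polytopal tests, up to a factor $O(\log n)$ (Theorem \ref{count}). It follows that almost no convex rank test is polytopal, and that almost no polytopal test is submodular.

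\section{Rank tests and minors}

We write unions by juxtaposition, so that $Kij=K\cup\{i,j\}$. The indicator vector of $S\subseteq[n]$ is $e_S$. A \emph{CI statement} is a symbol $\ci{i}{j}{K}$, symmetric in $i\ne j$, with $K\subseteq[n]\setminus ij$. A set $\M$ of CI statements is a \emph{semigraphoid} if it satisfies
\[
{\rm (SG)}\qquad \ci{i}{\ell}{K},\ \ \ci{i}{j}{K\ell}\ \in\M
\quad\Longrightarrow\quad \ci{i}{j}{K},\ \ \ci{i}{\ell}{Kj}\ \in\M .
\]
For disjoint sets $A,B,K$, we say that $\ci{A}{B}{K}$ holds if $\M$ contains $\ci{i}{j}{L}$ whenever $i\in A$, $j\in B$ and $K\subseteq L\subseteq ABK\setminus ij$. In a semigraphoid these general statements obey the chain rule (see \cite{Matus} and \cite[\S2.2]{StudenyBook}):
\begin{equation}\label{chain}
\ci{A}{BC}{K}\quad\Longleftrightarrow\quad \ci{A}{B}{K}\ \text{ and }\ \ci{A}{C}{BK}.
\end{equation}

The \emph{$S_n$-fan} has a chamber $\{u_{\delta_1}\ge\cdots\ge u_{\delta_n}\}$ for each permutation $\delta=(\delta_1|\cdots|\delta_n)$. Modulo $\R e_{[n]}$, this chamber is generated by the vectors $e_S$ for the initial segments $S$ of $\delta$. Its wall $u_{\delta_k}=u_{\delta_{k+1}}$ carries the label $\ci{\delta_k}{\delta_{k+1}}{\{\delta_1,\dots,\delta_{k-1}\}}$. A \emph{convex rank test} is a fan that coarsens the $S_n$-fan.

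\begin{theorem}[{\cite[Theorem 9]{MPSSW}}]\label{old}
For each semigraphoid $\M$, removing exactly the walls with labels in $\M$ produces a fan $\F_\M$. The map $\M\mapsto\F_\M$ is a bijection from semigraphoids to convex rank tests.
\end{theorem}

To describe the cones of lower dimension we use minors \cite{Matus}. For disjoint $B,K\subseteq[n]$, the \emph{minor} $\M[B|K]$ is the semigraphoid on $B$ that contains $\ci{i}{j}{L}$ when $\M$ contains $\ci{i}{j}{KL}$. It is \emph{proper} if $B\ne[n]$.

The \emph{graph} of a semigraphoid joins $i$ and $j$ if at least one statement $\ci{i}{j}{K}$ is absent. The words \emph{component} and \emph{connected} refer to this graph. Thus $A$ is a union of components of $\M[B|K]$ if and only if $\ci{A}{(B\setminus A)}{K}$ holds. The graph of a minor is a subgraph of the original graph.

\begin{lemma}\label{comp}
Let $D$ be a component of $\M$ and let $i,j\in D$. Then $\ci{i}{j}{K}$ is in $\M$ if and only if $\ci{i}{j}{K\cap D}$ is. In particular, the minors $\M[D|\emptyset]$ and $\M[D\,|\,[n]\setminus D]$ are equal and connected.
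\end{lemma}

\begin{proof}
Put $J=K\cap D$ and $E=K\setminus D$. Both $\ci{i}{E}{J}$ and $\ci{i}{E}{Jj}$ hold. By (\ref{chain}), each of the two statements in the lemma is equivalent to $\ci{i}{jE}{J}$.
\end{proof}

Let $u\in\R^n$ have level sets $B_1,\dots,B_r$, listed by decreasing value. Put $K_t=B_1\cup\cdots\cup B_{t-1}$ and $\M_t=\M[B_t|K_t]$. The components of $\M_1,\dots,\M_r$ partition $[n]$, and we call them the \emph{blocks} of $u$. Let $C(u)$ be the smallest cone of $\F_\M$ that contains $u$. Its \emph{star} is the complete fan formed by the cones $\R_{\ge0}(C-u)$ with $u\in C\in\F_\M$.

For submodular tests, the next result is the familiar factorization of the faces of a base polytope \cite{Fujishige}. It holds for all semigraphoids.

\begin{theorem}\label{faces}
With the notation above:
\begin{itemize}
\item[(a)] The star of $C(u)$ is the product $\F_{\M_1}\times\cdots\times\F_{\M_r}$.
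\item[(b)] The span of $C(u)$ consists of the vectors that are constant on each block of $u$.
\item[(c)] If $A$ is a union of components of $\M_t$, then $e_{K_tA}\in C(u)$.
\end{itemize}
\end{theorem}

\begin{proof}
A complete fan is determined by the union of its cones of codimension one. For $\F_\M$ this is the union of the walls whose labels are not in $\M$. Near $u$, a wall through $u$ is the product of a wall in one factor $\R^{B_t}$ with a chamber in each other factor. If the wall in $\R^{B_t}$ has label $\ci{i}{j}{L}$, then the wall in $\R^n$ has label $\ci{i}{j}{K_tL}$, whatever the other chambers are. So the two fans in (a) have the same union of codimension one cones, and they are equal.

The smallest cone of a complete fan is the intersection of the hyperplanes spanned by its cones of codimension one. For $\F_{\M_t}$ these hyperplanes equate the coordinates at the two ends of an edge of the graph of $\M_t$. The smallest cone of the star is the span of $C(u)$, so (b) follows from (a).

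By (b), the point $u'=u+\epsilon e_{K_tA}$ lies in $C(u)$ for small $\epsilon>0$. Since $\F_\M$ coarsens the $S_n$-fan, $C(u)$ contains the smallest cone of the $S_n$-fan through $u'$. That cone contains $e_{K_tA}$, which proves (c).
\end{proof}

\section{Polytopal rank tests}

\begin{definition}
A semigraphoid $\M$, or its rank test, is \emph{polytopal} if the poset of cones of $\F_\M$ is isomorphic to the poset of proper faces of a convex polytope, including the empty face.
\end{definition}

By polarity, this means that $\F_\M$ is combinatorially equivalent to a normal fan. It need not be a normal fan itself.

Minors of a polytopal semigraphoid are polytopal. Indeed, choose $u$ with $B$ as a level set, with the elements of $K$ above it, the remaining elements below it, and no other ties. By Theorem \ref{faces}(a), the cones containing $C(u)$ form the poset of $\F_{\M[B|K]}$. Intervals in the face lattice of a polytope are again face lattices of polytopes \cite{Ziegler}.

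\begin{theorem}\label{main}
Every semigraphoid on $[n]$ is polytopal if and only if $n\le4$. For each $n\ge5$ there is a non-polytopal semigraphoid $\M^{(n)}$ on $[n]$, with $6n-14$ statements, whose proper minors are all polytopal.
\end{theorem}

We look at the smallest case before giving the general construction.

\begin{example}[A non-polytopal $3$-sphere]\label{five}
The semigraphoid $\M^{(5)}$ consists of the $16$ CI statements that make up
\[
\ci{4}{15}{2},\qquad \ci{4}{35}{2},\qquad \ci{4}{25}{3},\qquad \ci{4}{15}{3},\qquad \ci{4}{35}{1}.
\]
It has one statement $\ci{4}{j}{K}$ for each edge $\{K,Kj\}$ of the ladder
\[
\begin{array}{ccccccccccc}
125&-&25&-&235&-&35&-&135&-&15\\
|&&|&&|&&|&&|&&|\\
12&-&2&-&23&-&3&-&13&-&1
\end{array}
\]
The rank test has $88$ classes. They divide the $3$-sphere into $66$ tetrahedra, $12$ square pyramids and $10$ triangular prisms. One prism is the class $\{2|4|3|5|1,\ 2|3|4|5|1,\ 2|3|5|4|1\}$. Its lateral edges join $e_K$ to $e_{K4}$ for $K=2,\,23,\,235$.

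In a convex prism the three lateral edges lie on concurrent projective lines. The ten prisms pass the common point from one end of the ladder to the other. In a polytope, the four vertices $1,14,12,124$ would therefore be coplanar. This is impossible, because $\ci{4}{2}{1}$ is not in $\M^{(5)}$.
\end{example}

Prisms are a classical tool for transmitting projective information through a polytope; see \cite{RG}. The cyclic pattern of statements is modeled on Studen\'y's examples in \cite{Studeny92}.

For $n\ge5$ put $k=n-2$, $x=n-1$ and $y=n$. Let $R_1,\dots,R_{2k}$ be the sets
\[
\{1,2\},\ \{2\},\ \{2,3\},\ \{3\},\ \dots,\ \{k\},\ \{k,1\},\ \{1\}.
\]
The \emph{ladder} $\Lambda$ is the graph with vertices $R_t$ and $R_ty$. Its edges are $\{R_t,R_ty\}$ for $t\le 2k$, together with $\{R_t,R_{t+1}\}$ and $\{R_ty,R_{t+1}y\}$ for $t<2k$. Each of its $2k-1$ squares is an interval from $\{a\}$ to $\{a,b,y\}$ in the Boolean lattice. We define
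\[
\M^{(n)}\ =\ \bigl\{\,\ci{x}{j}{K}\ :\ \{K,Kj\}\text{ is an edge of }\Lambda\,\bigr\}.
\]
This set has $6k-2=6n-14$ elements.

\begin{lemma}\label{ladder}
The set $\M^{(n)}$ is a semigraphoid. For $B\neq\emptyset$, the minor $\M^{(n)}[B|K]$ is connected if $x\notin B$, or $K=\emptyset$, or $BK=[n]$.
\end{lemma}

\begin{proof}
Suppose both premises of (SG) hold. Then $i=x$, and $K\subset K\ell\subset K\ell j$ is a path in $\Lambda$. Every such path runs from the bottom to the top of a square of $\Lambda$. The other two edges of that square give the conclusions.

In the graph of any minor, all elements other than $x$ are adjacent. If $K=\emptyset$ or $BK=[n]$ then they are also adjacent to $x$, when $x\in B$, because neither $\emptyset$ nor $[n]\setminus x$ is a vertex of $\Lambda$.
\end{proof}

We next show how to read a semigraphoid from a polytope. Let $\M$ be connected and polytopal. Its smallest cone is $\R e_{[n]}$, so its polytope $P$ has dimension $n-1$. Place $P$ in an affine hyperplane of $\R^n$ that misses the origin. For $C\in\F_\M$ let $\widehat C$ be the linear span of the corresponding face of $P$. For $\emptyset\ne S\subsetneq[n]$ choose a point $v_S$ in the relative interior of the face corresponding to $C(e_S)$. Then
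\begin{equation}\label{real}
\dim\widehat C=\dim C-1,\qquad\text{and}\qquad v_S\in\widehat C\iff e_S\in C .
\end{equation}
The equivalence holds because each face is the intersection of $P$ with its span, and a face that contains a relative interior point of another face contains all of it.

\begin{lemma}\label{test}
Let $\M$ be connected and polytopal, and let $\ci{i}{j}{K}$ be a CI statement such that $\M[\,[n]\setminus K\,|\,K]$ is connected. Let $A_1,\dots,A_a$ be the components of $\M[K|\emptyset]$, and $D_1,\dots,D_d$ those of $\M[\,[n]\setminus Kij\,|\,Kij]$. Consider the $a+d+2$ sets
\[
A_1\cup\cdots\cup A_p\ \ (1\le p\le a),\qquad
[n]\setminus(D_1\cup\cdots\cup D_q)\ \ (1\le q\le d),\qquad Ki,\qquad Kj .
\]
The statement is in $\M$ if and only if their vectors $v_S$ are linearly dependent.
\end{lemma}

\begin{proof}
Put $C=C(e_K+e_{Kij})$. Suppose the statement is in $\M$. By Theorem \ref{faces}, the cone $C$ has dimension $a+d+2$ and contains $e_S$ for every listed set $S$. By (\ref{real}), the $v_S$ are dependent.

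Suppose the statement is not in $\M$. By (\ref{real}), it suffices to find, for each listed set $S$, a cone that contains the indicator vectors of all earlier sets but not $e_S$. The containments below come from Theorem \ref{faces}(c).

For $S=A_1\cup\cdots\cup A_p$, put $A=S\setminus A_p$ and take $C(e_A)$. If this cone contained $e_S$, then Theorem \ref{faces}(b) would give $\ci{A_p}{([n]\setminus S)}{A}$. We also have $\ci{A_p}{A}{\emptyset}$. By (\ref{chain}), $\M$ would be disconnected.

For $S=[n]\setminus(D_1\cup\cdots\cup D_q)$, put $D=D_1\cup\cdots\cup D_{q-1}$ and take $C(e_K+e_{[n]\setminus D})$. If this cone contained $e_S$, then Theorem \ref{faces}(b) would give $\ci{D_q}{(S\setminus K)}{K}$. We also have $\ci{D_q}{D}{S}$. By (\ref{chain}), $\M[\,[n]\setminus K\,|\,K]$ would be disconnected.

For $S=Ki$ take $C$. It does not contain $e_{Ki}$, because $\{i,j\}$ is a block.

For $S=Kj$ take $C'=C(e_K+e_{Ki}+e_{Kij})$. It contains $e_{Ki}$ and has $C$ as a face. The sum $e_{Ki}+e_{Kj}=e_K+e_{Kij}$ lies in $C$. So $e_{Kj}\in C'$ would force $e_{Ki}\in C$, which is false.
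\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $n\le4$, the fan modulo its lineality space has dimension at most three, and Steinitz's theorem \cite{Ziegler} applies, as noted in \cite[\S2]{HMSSW}.

Let $n\ge5$, and suppose that $\M^{(n)}$ has a polytope $P$. By Lemma \ref{ladder}, each $e_S$ with $\emptyset\ne S\subsetneq[n]$ has two blocks. Hence the $v_S$ are distinct vertices of $P$. For each vertex $S$ of $\Lambda$, let $\ell_S$ be the projective line through $v_S$ and $v_{Sx}$. These lines are distinct, since no three vertices of a polytope are collinear.

Let $S\subsetneq S'$ be vertices of one square of $\Lambda$. The blocks of $e_S+e_{S'x}$ are
\[
S,\qquad \{x\},\qquad S'\setminus S,\qquad [n]\setminus S'x ,
\]
and the last one is nonempty because $n\ge5$. By Theorem \ref{faces}, the face of $P$ corresponding to $C(e_S+e_{S'x})$ is a polygon that contains $v_S,v_{Sx},v_{S'},v_{S'x}$. So $\ell_S$ and $\ell_{S'}$ meet, and they span the plane of this polygon.

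Now let $S\subsetneq S'\subsetneq S''$ be a chain in the square. The vector $e_{S''}$ is not constant on $[n]\setminus S'x$, so $v_{S''}$ is not in that plane. Thus $\ell_S,\ell_{S'},\ell_{S''}$ meet pairwise and are not coplanar, and hence they are concurrent. This applies to both choices of $S'$, so all four lines of the square pass through $\ell_S\cap\ell_{S''}$.

Consecutive squares share two lines. Therefore all lines of the ladder pass through one point. In particular, $\ell_{\{1\}}$ meets $\ell_{\{1,2\}}$, and $v_1,v_{12x},v_{1x},v_{12}$ are linearly dependent. By Lemma \ref{ladder}, we may apply Lemma \ref{test} with $a=d=1$. It gives $\ci{x}{2}{1}\in\M^{(n)}$. But $\{1\}$ and $\{1,2\}$ are not adjacent in $\Lambda$, so this is a contradiction.

The assertion about proper minors is Proposition \ref{minors} below.
\end{proof}

\section{Moving the rays}

For $w:2^{[n]}\to\R$ with $w(\emptyset)=0$, put
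\[
\partial w(i,j|K)\ =\ w(Ki)+w(Kj)-w(K)-w(Kij).
\]
The function $w$ is \emph{submodular} if these numbers are nonnegative. The statements at which they vanish then form a \emph{submodular semigraphoid} $\M_w$. Its fan is the normal fan of the polytope
\[
Q_w=\{q\in\R^n:\ q\cdot e_{[n]}=w([n]),\ \ q\cdot e_S\le w(S)\text{ for all }S\};
\]
see \cite[\S4]{MPSSW}. In particular, $\M_w$ is polytopal. The next lemma obtains further polytopes by moving the vectors $e_S$ as well as the heights $w(S)$.

\begin{lemma}\label{move}
Let $w$ be submodular with $\M_w$ connected. Let $\LL$ be a family of subsets $L\subset[n]$ with $2\le|L|<n$. Suppose that each $\ci{i}{j}{K}$ in $\M_w$ satisfies the following.
\begin{itemize}
\item[(i)] The family $\LL$ contains neither $Ki$, nor $Kj$, nor any subset of $K$.
\item[(ii)] If $Kij\in\LL$, then $w(S)=\sum_{z\in S}w(z)$ for all $S\subseteq K$, and $w(Kz)<w(K)+w(z)$ for $z\in\{i,j\}$.
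\end{itemize}
Choose a subset $Z_L\subseteq L$ for each $L\in\LL$. Obtain $\M$ from $\M_w$ by deleting the statements $\ci{i}{j}{K}$ for which $Kij\in\LL$ and $Z_{Kij}$ meets $\{i,j\}$. If $\M$ is a semigraphoid, then it is polytopal.
\end{lemma}

\begin{proof}
Since $\M_w$ is connected, $Q_w$ has dimension $n-1$. Replace $w(S)$ by $w(S)-q\cdot e_S$, where $q$ is a relative interior point of $Q_w$. This preserves the hypotheses. It gives $w([n])=0$, and $w(S)>0$ for $\emptyset\ne S\subsetneq[n]$.

Put $V=\R^n/\R e_{[n]}$ and $f_S=(e_S,w(S))\in V\times\R$. Then
\begin{equation}\label{square}
f_{Ki}+f_{Kj}-f_K-f_{Kij}\ =\ \bigl(0,\ \partial w(i,j|K)\bigr).
\end{equation}
Define $f'_L=f_L-\epsilon\sum_{z\in Z_L}f_z$ for $L\in\LL$, and $f'_S=f_S$ for all other sets. Write $f'_S=(e'_S,w'(S))$. For small $\epsilon\ge0$, the $e'_S$ with $\emptyset\ne S\subsetneq[n]$ generate a complete simplicial fan in $V$ with the combinatorics of the $S_n$-fan, and their heights $w'(S)$ are positive.

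Let $h:V\to\R$ be linear on each chamber of this fan, with $h(e'_S)=w'(S)$. Let $h_\delta$ be the linear form that agrees with $h$ on the chamber $\delta$, and put $\varphi_\delta(p,t)=t-h_\delta(p)$. The form $\varphi_\delta$ depends continuously on $\epsilon$, and it vanishes at $f'_S$ for every initial segment $S$ of $\delta$.

Let $K,Ki,Kij$ be initial segments of $\delta$, and put $s=\varphi_\delta(f'_{Kj})$. Across the wall of $\delta$ labeled $\ci{i}{j}{K}$, the function $h$ is linear if $s=0$ and strictly convex if $s>0$. We claim that, for small $\epsilon>0$, we have $s=0$ when the label is in $\M$, and $s>0$ otherwise.

If the label is not in $\M_w$, then $s=\partial w(i,j|K)>0$ at $\epsilon=0$, and the claim follows by continuity. If it is in $\M_w$, then (i) and (\ref{square}) give $s=\varphi_\delta(f_L)$, where $L=Kij$. This is zero if $L\notin\LL$. If $L\in\LL$, then
\[
s\ =\ \epsilon\sum_{z\in Z_L}\varphi_\delta(f_z).
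\]
For $z\in K$, condition (ii) gives $f_z=f_{Sz}-f_S$, where $S$ and $Sz$ are initial segments of $\delta$ inside $K$. By (i) these two vectors were not moved, so $\varphi_\delta(f_z)=0$. For $z\in\{i,j\}$ and $\epsilon=0$, the form $\varphi_\delta$ vanishes at $f_K$ and $f_{Kz}$, so
\[
\varphi_\delta(f_z)=w(z)+w(K)-w(Kz)>0 .
\]
This inequality persists for small $\epsilon$, and the claim is proved.

Thus $h$ is convex, and it is positive away from the origin. Its maximal domains of linearity are the cones over the facets of the polytope $\{h\le1\}$. By the claim, they arise by merging chambers across the walls with labels in $\M$. The piecewise linear homeomorphism $e_S\mapsto e'_S$ therefore carries the maximal cones of $\F_\M$ onto these domains. Every cone of a complete fan is an intersection of maximal cones, so the two fans have isomorphic posets.
\end{proof}

Our first application completes the proof of Theorem \ref{main}.

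\begin{proposition}\label{minors}
Every proper minor of $\M^{(n)}$ is polytopal.
\end{proposition}

\begin{proof}
On any ground set containing $x$, let $g$ be a weakly decreasing function of the subsets that avoid $x$. Put $w(S)=-c\,|S|^2$ and $w(Sx)=w(S)+g(S)$ for $x\notin S$. Then $\partial w(x,j|K)=g(K)-g(Kj)$, and all other values of $\partial w$ are positive for large $c$. Hence
\[
\M(g)=\{\,\ci{x}{j}{K}\ :\ g(K)=g(Kj)\,\}
\]
is a submodular semigraphoid.

Take $g(\emptyset)=2$, $g(y)=1$, $g=0$ on the vertices of $\Lambda$, and $g(S)=-|S|$ for all other $S\subseteq[n]\setminus x$. Every subset of a vertex of $\Lambda$ is $\emptyset$, $\{y\}$ or a vertex of $\Lambda$. So $g$ decreases strictly along all edges of the Boolean lattice, except for the edges of $\Lambda$ and the two \emph{extra edges} $\{1,12\}$ and $\{1y,12y\}$.

It suffices to treat the two minors on $[n]\setminus z$, for each $z$. If $z=x$, they contain no statements, so they are submodular.

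Let $z\in[k]$. The statements of the minor are the edges of $\Lambda$ in one half $H$ of the Boolean lattice, formed by the sets that avoid $z$ or by those that contain $z$. In both cases $H$ omits $R_t$ and $R_ty$ for some $t$. So if the extra edges lie in $H$, they join two different components of the graph that $\Lambda$ induces on $H$. In that case lower $g$ by $1/2$ on the component of $\{1,2\}$. Now $g|_H$ is weakly decreasing, and it is constant exactly along the edges of $\Lambda$ in $H$. Thus the minor is submodular.

Let $z=y$, and let $g_0$ be the restriction of $g$ to the subsets of $[k]$. Both minors equal $\M(g_0)$ with the statement $\ci{x}{2}{1}$ deleted. Every statement of $\M(g_0)$ has $|K|=1$. Hence $\M(g_0)$ is connected, and conditions (i) and (ii) of Lemma \ref{move} hold for $\LL=\{12x\}$. The choice $Z_{12x}=\{2\}$ deletes exactly $\ci{x}{2}{1}$, so the minor is polytopal.
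\end{proof}

\section{On counting polytopal tests}

Let $s_n\le p_n\le r_n$ be the numbers of submodular, polytopal and convex rank tests on $[n]$. Logarithms are to base $2$.

\begin{theorem}\label{count}
There is a constant $c>0$ such that, for all large $n$,
\[
c\,n\,2^n\ \le\ \log p_n\ \le\ 4\,n\,2^n\log n .
\]
\end{theorem}

For comparison, known or elementary arguments give, for large $n$,
\[
2^{n-2}\le\log s_n\le 2^{n+1}\log n
\qquad\text{and}\qquad
\tbinom n2 2^{n-3}\le\log r_n\le\tbinom n2 2^{n-2}.
\]
The first inequality is due to Loho, Padrol and Poullot \cite{LPP}. The second holds because $\M_w$ is determined by a basis of its equations $\partial w=0$, that is, by at most $2^n$ of the $\binom n2 2^{n-2}$ CI statements. For the third, any set of statements with $|K|$ even satisfies (SG) vacuously. So Theorem \ref{count} implies
\[
s_n=p_n^{\,o(1)}\qquad\text{and}\qquad p_n=r_n^{\,o(1)} .
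\]

For the upper bound we follow Goodman and Pollack \cite{GP} and Alon \cite{Alon} in counting polytopes by means of polynomials in their coordinates. Their general bounds exceed $r_n$ when there are $2^n$ vertices. Lemma \ref{test} does better by using only one polynomial for each CI statement. We need the following result of R\'onyai, Babai and Ganapathy \cite{RBG}. Given $m$ real polynomials of degree at most $D$ in $N$ variables, the set of those that vanish at a point takes at most
\begin{equation}\label{rbg}
\binom{mD+N}{N}\ \le\ \bigl(e\,(1+mD/N)\bigr)^N
\end{equation}
different values as the point ranges over $\R^N$.

\begin{proof}[Proof of the upper bound]
We first count the connected polytopal semigraphoids, for $n\ge3$. Record the partition of $[n]$ into the blocks of $e_S$, for every $S\subseteq[n]$. There are at most $n^{n2^n}$ possible records. Fix one.

Given a statement $\ci{i}{j}{K}$, the record shows the component $B$ of $i$ in $\M[\,[n]\setminus K\,|\,K]$. If $j\notin B$, the statement is in $\M$. Otherwise put $K'=[n]\setminus B$, and apply Lemma \ref{comp} to that minor. It shows that the statement is in $\M$ if and only if $\ci{i}{j}{K'}$ is, and that $\M[B|K']$ is connected. By Lemma \ref{test}, membership is equivalent to the vanishing of the Gram determinant of at most $n$ vectors $v_S$. The sets $S$ involved depend only on the record.

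We apply (\ref{rbg}) with $m\le n^22^n/8$, $D=2n$ and $N=n2^n$. Each record belongs to at most $(e(1+n^2/4))^{N}\le n^{2N}$ semigraphoids. So there are at most $n^{3n2^n}$ connected polytopal semigraphoids. This bound also holds for $n\le2$.

By Lemma \ref{comp}, an arbitrary polytopal $\M$ is determined by its components $B$ and the connected polytopal minors $\M[B|\emptyset]$. Since $\sum_B|B|2^{|B|}\le n2^n$, we get $p_n\le n^n\cdot n^{3n2^n}\le n^{4n2^n}$.
\end{proof}

For the lower bound, we move a positive fraction of all vectors $e_L$, each in $2^{\Omega(n)}$ different ways. Let $\Delta$ be a simplicial complex on $[n]$. Call a pair $\{i,j\}\subseteq L$ \emph{critical} for $L$ if $L\setminus ij$ is in $\Delta$ but $L\setminus i$ and $L\setminus j$ are not. The complex in the next lemma is a version of Talagrand's random monotone family \cite{Talagrand}.

\begin{lemma}\label{random}
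There is a constant $c>0$ with the following property. For large $n$ there is a simplicial complex $\Delta$ on $[n]$, containing all singletons and no set of size $n-2$, and for each $L\subsetneq[n]$ of even size there is a set $G_L$ of pairwise disjoint critical pairs, such that $\sum_L|G_L|\ge c\,n\,2^n$.
\end{lemma}

\begin{proof}
Put $p=n^{-1/2}$ and $q=p/(1-p)$. Draw a Poisson number, with mean $(1-p)^{-n/2}$, of independent random sets $T\subseteq[n]$. Each $T$ contains each element independently with probability $p$. Let $\Delta$ consist of the sets of size at most $1$, and the sets of size at most $n-3$ that are disjoint from at least one $T$.

Fix $L$ of even size $\ell$, where $n/2\le\ell\le n/2+\sqrt n$. There are $\Omega(2^n)$ such sets, and we put $G_L=\emptyset$ for all others. For $U\subseteq L$ let $X_U$ count the sets $T$ with $T\cap L=U$. The $X_U$ are independent Poisson variables with means $\lambda q^{|U|}$, where $\lambda=(1-p)^{\ell-n/2}$ lies in $[1/4,1]$.

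Put $\{i,j\}$ into $G_L$ if $X_{ij}>0$, while $X_U=0$ for $U=\emptyset,\{i\},\{j\}$ and for every other pair $U$ that meets $\{i,j\}$. For large $n$ such pairs are critical, and they are pairwise disjoint. Since $1/n\le q^2\le4/n$, a given pair lies in $G_L$ with probability
\[
\bigl(1-e^{-\lambda q^2}\bigr)\,e^{-\lambda(1+2q+2(\ell-2)q^2)}\ \ge\ \bigl(1-e^{-1/(4n)}\bigr)\,e^{-11}\ =\ \Omega(1/n).
\]
So the expectation of $\sum_L|G_L|$ is $\Omega(n2^n)$, and some outcome is at least this large.
\end{proof}

\begin{proof}[Proof of the lower bound]
Take $\Delta$ from Lemma \ref{random}. Put $\gamma_0=1$, and let $\gamma_t=2\gamma_{t-1}$ for even $t$ and $\gamma_t=3\gamma_{t-1}$ for odd $t$. Define $w(S)=0$ for $S\in\Delta$, and $w(S)=-\gamma_{|S|}$ otherwise.

If $Kij\in\Delta$, then $\partial w(i,j|K)=0$. Otherwise put $t=|Kij|$, and let $b\le2$ count the sets among $Ki,Kj$ that are not in $\Delta$. Then
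\[
\partial w(i,j|K)\ =\ \gamma_t-b\,\gamma_{t-1}-w(K)\ \ge\ 0 ,
\]
with equality exactly when $t$ is even, $b=2$ and $K\in\Delta$. Thus $w$ is submodular, and $\M_w$ consists of the statements $\ci{i}{j}{K}$ of two types:
\begin{itemize}
\item[(I)] $Kij\in\Delta$;
\item[(II)] $Kij$ has even size and $\{i,j\}$ is critical for it.
\end{itemize}
In both cases $K\in\Delta$. No statement with $|K|=n-2$ occurs, so $\M_w$ is connected.

Every subset of $\M_w$ that contains all statements of type (I) is a semigraphoid. Indeed, suppose it contains $\ci{i}{\ell}{K}$ and $\ci{i}{j}{K\ell}$. The second gives $K\ell\in\Delta$, so the first has type (I). Then $K\ell i\in\Delta$, so the second has type (I). Hence $K\ell ij\in\Delta$, and both conclusions of (SG) have type (I).

Let $\LL$ consist of the proper subsets of even size that are not in $\Delta$. Condition (i) of Lemma \ref{move} holds because the sets named there lie in $\Delta$ or have odd size. Condition (ii) concerns only statements of type (II). For these, $w$ vanishes on the subsets of $K$ and on singletons, and it is negative on $Ki$ and $Kj$.

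For each $L\in\LL$ choose any subset of $G_L$, and let $Z_L$ be the union of the chosen pairs. Lemma \ref{move} gives a polytopal semigraphoid. For $\{i,j\}\in G_L$, it omits $\ci{i}{j}{L\setminus ij}$ exactly when this pair was chosen. So different choices give different semigraphoids. Since $G_L$ is empty for $L\in\Delta$, we obtain $\log p_n\ge\sum_L|G_L|\ge c\,n\,2^n$.
\end{proof}

The same method shows that polytopality is not restored by passing to \emph{gaussoids}, the semigraphoids that satisfy the further three-variable axioms of Gaussian conditional independence \cite{BK}.

\begin{proposition}
For large $n$ there is a non-polytopal semigraphoid with at most one statement in each three-element minor. In particular, there are non-polytopal gaussoids.
\end{proposition}

\begin{proof}
Each statement shares a three-element minor with $5(n-2)$ others. So we can greedily select $\Omega(n2^n)$ statements with $1\le|K|\le n-3$, no two in the same such minor. Every subset of this selection is a gaussoid, because each gaussoid axiom has two premises in one three-element minor. This way of building gaussoids follows Boege and Kahle \cite{BK}.

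For these semigraphoids all minors $\M[S|\emptyset]$ and $\M[\,[n]\setminus S\,|\,S]$ are connected. In a polytopal one, Lemma \ref{test} therefore decides each statement with $1\le|K|\le n-3$ by the dependence of $v_K,v_{Ki},v_{Kj},v_{Kij}$. A generic linear map to $\R^4$ preserves the dependence or independence of all these quadruples. By (\ref{rbg}) with $D=4$ and $N=4\cdot2^n$, only $2^{O(2^n\log n)}$ of the $2^{\Omega(n2^n)}$ subsets are polytopal.
\end{proof}

\section*{Conclusions}

The bijection between semigraphoids and fans can be strengthened to polytopes exactly when $n\le4$. Beyond that range the polytopal tests have a new excluded minor for every $n$, and their number lies far from both $s_n$ and $r_n$. We have not removed the factor $\log n$ between the two bounds in Theorem \ref{count}. Our minimal examples rely on prisms, so they do not determine the least $n$ for which a simplicial convex rank test fails to be polytopal.

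\end{document}
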